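\documentclass[twoside]{amsart}
\usepackage{amsfonts,amssymb}

\title[Hypersurfaces and their singularity categories]{Hypersurface singularities
in arbitrary characteristic: squaring maps and equivalences of singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\ol}{\overline}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\MF{\operatorname{MF}}
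\def\Kos{\operatorname{Kos}}
\def\rank{\operatorname{rank}}

\begin{document}

\begin{abstract}
Hua and Keller proved that a complex isolated hypersurface singularity is
determined by its dimension and its differential graded singularity category.
Their proof rests on the theorem of Mather and Yau, which is false in positive
characteristic, and their result has been claimed to fail there as well.
We prove that it holds over every algebraically closed field. More precisely,
two isolated hypersurface singularities have equivalent differential graded
singularity categories if and only if they are related by Kn\"orrer
periodicity. For multiplicity at least three the ground field may be arbitrary.
The proof studies squares modulo commutators in the endomorphism algebra of
the kernel of an equivalence. As an application, the reconstruction of a
singularity from a contraction algebra, conjectured by Donovan and Wemyss and
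known over the complex numbers, holds in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Matrix factorisations go back to Eisenbud \cite{Ei}. Let $K$ be a field, let
$P=K[[x_1,\dots,x_n]]$ with $n\ge1$, and let $f\in\fm^2$; we write $\fm$ for
the maximal ideal of any local ring under discussion. A matrix factorisation
of $f$ is a pair of square matrices over $P$ whose product, in either order,
is $f$ times the identity. Such pairs form a $K$-linear differential graded
(dg) category $\MF(f)$. By work of Eisenbud, Buchweitz \cite{Bu} and Orlov
\cite{Or} it is a model for the singularity category of $P/(f)$, that is, for
the bounded derived category modulo the perfect complexes; see \cite{BRTV} for
the dg version.

We put
$$\ft(f)=(f,\partial_1f,\dots,\partial_nf),\qquad T(f)=P/\ft(f),$$
and say that $f$ defines an {\em isolated singularity} if the Tyurina algebra
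$T(f)$ is finite dimensional. Throughout, $\MF(f)$ is regarded as a
$\Z$-graded dg category over $K$. Two dg categories are called
{\em equivalent} if they are Morita equivalent over $K$; this includes the case
of quasi-equivalent ones. No compatibility with the $2$-periodic structure is
required.

The basic question is how much of the singularity is remembered by this
category. Over the complex numbers the answer is as follows.
\medskip

\noindent
{\bf Theorem.} (Hua and Keller \cite[Theorem 5.9]{HK})
{\em Let $f,g\in P={\mathbb C}[[x_1,\dots,x_n]]$ define isolated
singularities. If their dg singularity categories are quasi-equivalent, then
$P/(f)\cong P/(g)$.}
\medskip

Kalck \cite{Ka} extended this to different numbers of variables, again over
${\mathbb C}$. The theorem is also one of the two ingredients in the solution
of the Donovan--Wemyss conjecture \cite{DW} given in Keller's appendix to
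\cite{JM}.

Hua and Keller identify $T(f)$ with the degree $0$ Hochschild cohomology of the
singularity category, and then apply the theorem of Mather and Yau \cite{MY}
that $T(f)$ determines $P/(f)$. In characteristic $p>0$ the second step is
false. The series
$$x_1^{p+1}+x_2^{p+1}\qquad\mbox{and}\qquad x_1^{p}+x_1^{p+1}+x_2^{p+1}$$
have the same Tyurina algebra and different multiplicities. Greuel and Pham
\cite{GP} proved a substitute, in which $T(f)$ is replaced by
$P/(f,\fm^r\partial_1f,\dots,\fm^r\partial_nf)$ for large $r$, but these
larger algebras have no evident description in terms of $\MF(f)$.
Takashima and Uehara \cite{TU} asked what happens in positive characteristic,
and claimed that the theorem of Hua and Keller fails there; we return to
their argument in Remark~\ref{finalremarks}.

Our main result says that the singularity can be reconstructed in every
characteristic.

\begin{Theorem}\label{mainintro}
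Let $f\in P=K[[x_1,\dots,x_n]]$ and $g\in Q=K[[y_1,\dots,y_m]]$ define isolated
singularities, where $n\ge m$.
\begin{enumerate}
\item[(a)] Let $K$ be algebraically closed, of any characteristic. Then
$\MF(f)$ and $\MF(g)$ are equivalent if and only if $n-m=2r$ is even and there
is an isomorphism of $K$-algebras
$$P/(f)\;\cong\;Q[[z_1,\dots,z_{2r}]]/(g+z_1z_2+\dots+z_{2r-1}z_{2r}).$$
In particular, for $n=m$ they are equivalent if and only if
$P/(f)\cong Q/(g)$.
\item[(b)] Let $K$ be any field and let $f,g\in\fm^3$. Then $\MF(f)$ and
$\MF(g)$ are equivalent if and only if $P/(f)\cong Q/(g)$ as $K$-algebras.
\end{enumerate}
\end{Theorem}

As a consequence, over any algebraically closed field the endomorphism algebra
of a cluster tilting object determines the singularity
(Corollary~\ref{contraction}).

Squaring maps also appear in the work of Holm and Zimmermann \cite{HZ} on deformed
preprojective algebras of type $L$ in characteristic $2$. By \cite{BES} these
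are the stable Auslander algebras of certain plane curve singularities. Their
Cartan matrices and the dimensions of their centres do not depend on the
deformation. Holm and Zimmermann nevertheless separate many of them, using
K\"ulshammer's device \cite{Ku} of taking squares, and iterated squares,
modulo commutators.

We face the same difficulty, since the centre $T(f)$ is too coarse, and we also
take squares, in a different algebra. An equivalence between $\MF(f)$ and
$\MF(g)$ has a kernel, which is a matrix factorisation $(X,d)$ of
$W=\lambda g-f$ over a power series ring $O$ with one extra variable $\lambda$.
We square odd endomorphisms of $X$ and reduce modulo the commutators with $d$.
Unlike K\"ulshammer's map, the resulting map is a quadratic form and need not
be additive, and it is available in every characteristic. It turns out to be
non-degenerate, and this leads to the following description of the kernel.

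\begin{Theorem}\label{kernelintro}
Let $K$ be any field, and let $X$ be the kernel of an equivalence between
$\MF(f)$ and $\MF(g)$, as in Proposition~\ref{kernel}. Let $I\subset O$ be the
ideal of elements whose action on $X$ is null-homotopic. Then
\begin{enumerate}
\item[(a)] $n+m$ is even and $\rank X=2^{(n+m+2)/2}$;
\item[(b)] all entries of $d$ lie in $I$, so that $\lambda g-f\in I^2$.
\end{enumerate}
\end{Theorem}

Here $O/I\cong T(f)\cong T(g)$. Thus Hochschild cohomology compares $f$ and
$g$ modulo $I$, whereas the squaring map compares them modulo $I^2$. The latter
is close enough for Newton's method.

Section~\ref{general} contains the facts on factorisations which we need.
In Section~\ref{kernels} we construct the kernel of an equivalence and bound
its rank. Section~\ref{mainsection} introduces the squaring map and contains
the proofs of the two theorems, followed by consequences and examples.

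\section{Factorisations and Koszul duality}\label{general}

The results of this section are a form of Koszul duality; for closely related
statements see Dyckerhoff \cite{Dy} and Preygel \cite{Pr}. We give proofs,
since we need them over a Laurent polynomial ring and with no assumption on
the field.

\subsection{Koszul factorisations}

Let $\cO$ be a commutative graded ring concentrated in even degrees, and let
$W\in\cO$ have degree $2$. A {\em factorisation} of $W$ is a graded
$\cO$-module $N$ with an endomorphism $d$ of degree $1$ such that $d^2=W$. It
is a {\em matrix factorisation} if $N$ is free of finite rank. For
factorisations $N,N'$ of $W$ the graded module $\Hom(N,N')$ is a complex, the
differential being the graded commutator with $d$. The tensor product of
factorisations of $W$ and $W'$ is a factorisation of $W+W'$. The dual $X^\vee$
of a matrix factorisation of $W$ is a matrix factorisation of $-W$, and
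$\Hom(X,N)=N\otimes X^\vee$.

If $\cO=O[u^{\pm1}]$ with $O$ in degree $0$ and $u$ in degree $2$, then
setting $u=1$ identifies these objects with the usual $\Z/2$-graded ones over
$O$. In this case we write $h(C)=\dim_KH^0(C)+\dim_KH^1(C)$ for a complex $C$.
Rank always means total rank, even and odd parts taken together.

Suppose that $W=\sum_{i=1}^ct_is_i$ with $t_i$ of degree $0$ and $s_i$ of
degree $2$. The {\em Koszul factorisation} $\{t;s\}$ is the exterior algebra
over $\cO$ on generators $\theta_1,\dots,\theta_c$ of degree $-1$, with
$$d=\sum_{i=1}^c\,(t_i\iota_i+s_i\theta_i).$$
Here $\theta_i$ acts by multiplication and $\iota_i$ is the dual contraction.
The dual of $\{t;s\}$ is isomorphic to a shift of $\{t;-s\}$, and
$\Kos(t):=\{t;0\}$ is the ordinary Koszul complex.

\begin{Lemma}\label{koszul}
Let $N$ be a factorisation of $-W$ on which $t_1,\dots,t_c$ is a regular
sequence. Then the projection $N\otimes\{t;s\}\lra N/(t)N$ is a
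quasi-isomorphism.
\end{Lemma}

\begin{proof}
The projection is a surjective map of complexes. Its kernel is exact for the
part $\delta=\sum t_i\iota_i$ of the differential. This part lowers the
exterior degree by one, and the remaining parts do not lower it. Hence the
component of lowest exterior degree of a cycle in the kernel is a
$\delta$-cycle, and so a $\delta$-boundary. By subtracting a boundary we can
therefore raise the lowest exterior degree of the cycle. After at most $c+1$
steps we reach $0$.
\end{proof}

\subsection{From dg modules to matrix factorisations}\label{duality}

Let $S_0$ be $K$ or $K[\lambda^{\pm1}]$, and put
$$S=S_0[u^{\pm1}],\qquad \cO=S_0[[z_1,\dots,z_c]][u^{\pm1}].$$
Let $W=\sum z_is_i$, let $E$ be a shift of $\{z;s\}$, and let $A$ be the dg
algebra $\End(E)$. For a factorisation $N$ of $W$ we get a right dg $A$-module
$\Phi(N)=\Hom(E,N)$. If $z_1,\dots,z_c$ is a regular sequence on $N$, then
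Lemma~\ref{koszul} gives a natural quasi-isomorphism
\begin{equation}\label{fibre}
\Phi(N)\lra N/(z)N,
\end{equation}
up to a shift which does not depend on $N$.

\begin{Proposition}\label{modules}
\begin{enumerate}
\item[(a)] For all matrix factorisations $X,X'$ of $W$ the natural map
$\Hom(X,X')\to\RHom_A(\Phi X,\Phi X')$ is a quasi-isomorphism.
\item[(b)] A dg $A$-module whose cohomology is finitely generated over $S$ is
isomorphic in the derived category to $\Phi X$ for some matrix factorisation
$X$ of $W$.
\end{enumerate}
\end{Proposition}

\begin{proof}
As a graded algebra $A$ is a matrix algebra over $\cO$. So $\Phi$ is an
equivalence from the dg category of all factorisations of $W$ to that of all
dg $A$-modules, with inverse $-\otimes_AE$. If $\Phi N$ is semifree, then $N$
is a free $\cO$-module. Note also that graded submodules of free $S$-modules
are free, since $S_0$ is a principal ideal domain. In particular an acyclic
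complex of free $S$-modules is contractible.

(a) Let $\Phi N\to\Phi X$ be a semifree resolution and let $C$ be the cone of
$N\to X$. We must show that $\Hom(C,X')$ is acyclic. The module $C$ is free,
and $C/(z)C$ is acyclic by (\ref{fibre}), hence contractible. The complex
$\Hom(C,X')$ is complete and separated for the filtration by the subcomplexes
$\Hom(C,(z)^iX')$. The successive quotients
$$\Hom_S\bigl(C/(z)C,\;(z)^iX'/(z)^{i+1}X'\bigr)$$
are acyclic, and the assertion follows.

(b) We may assume that the given module is $\Phi N$ with $N$ free. The complex
$\ol N=N/(z)N$ of free $S$-modules has finitely generated cohomology. Write
$\ol N=Z\oplus Y$, where $Z$ is the module of cycles and $d$ maps $Y$
isomorphically onto the module $B$ of boundaries. Finitely many members of a
homogeneous basis of $Z$ generate $Z/B$; let $Z_1$ be their span. After
subtracting elements of $Z_1$ from the other members, these span a submodule
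$Z_2\subseteq B$. Then $B=(B\cap Z_1)\oplus Z_2$. With the corresponding
decomposition $Y=Y_1\oplus V$ we get
$$\ol N=N_0\oplus V\oplus dV,$$
where $N_0=Z_1\oplus Y_1$ is a subcomplex of finite rank and $d$ is injective
on $V$.

Let $\widehat N\cong\ol N[[z]]$ be the $(z)$-adic completion of $N$, taken
degree by degree. The map
$$N_0[[z]]\oplus V[[z]]\oplus V[[z]]\lra\widehat N,\qquad
(a,b,b')\mapsto a+b+db',$$
is bijective modulo $(z)$, hence bijective. As $d^2=W$, the submodule
$V[[z]]+d(V[[z]])$ is stable under $d$. The quotient $X$ of $\widehat N$ by
this submodule is a matrix factorisation. Both maps $N\to\widehat N\to X$ are
quasi-isomorphisms modulo $(z)$, so $\Phi N\to\Phi X$ is a quasi-isomorphism
by (\ref{fibre}).
\end{proof}

\section{Kernels of equivalences}\label{kernels}

In this section $K$ is any field, and $f\in P=K[[x_1,\dots,x_n]]$ and
$g\in Q=K[[y_1,\dots,y_m]]$ define isolated singularities.

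\subsection{Bimodules as matrix factorisations}

In the language of Section~\ref{general}, $\MF(f)$ is the dg category of matrix
factorisations of $uf$ over $P[u^{\pm1}]$. Write $f=\sum x_if_i$ and put
$$E_f=\{x_1,\dots,x_n;\,uf_1,\dots,uf_n\},\qquad A_f=\End(E_f).$$
Up to a shift, $E_f$ corresponds to the residue field. The residue field
generates the singularity category of an isolated singularity as a thick
subcategory \cite[Proposition A.2]{KMV}, so $\MF(f)$ is Morita equivalent to
$A_f$. We define $E_g$ and $A_g$ in the same way over $Q[v^{\pm1}]$, with a
second variable $v$ of degree $2$. By (\ref{fibre}), $H^*(A_g)$ is finitely
generated over $K[v^{\pm1}]$.

An equivalence between $\MF(f)$ and $\MF(g)$ yields a dg $A_f$-$A_g$-bimodule
$M$ which is invertible for the derived tensor product; see \cite{Ke}. The
actions of $u$ and $v$ on $M$ need not agree, so we keep their ratio
$\lambda=v/u$ as a variable. Put
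$$\cO=K[\lambda^{\pm1}][[x,y]][u^{\pm1}],\qquad W=vg-uf=u(\lambda g-f).$$
Let $E$ be obtained from $E_f^\vee\otimes_KE_g$ by extending scalars to $\cO$.
It is a shift of a Koszul factorisation of $W$ on the sequence $(x,y)$, so we
are in the situation of Section~\ref{duality} with $S=K[u^{\pm1},v^{\pm1}]$.
The natural homomorphism
$$A_f^{op}\otimes_KA_g=\End(E_f^\vee)\otimes_K\End(E_g)\lra\End(E)=A$$
is a quasi-isomorphism, because the maps (\ref{fibre}) identify it with the
isomorphism
$$E_f^\vee/(x)E_f^\vee\;\otimes_K\;E_g/(y)E_g\;\cong\;E/(x,y)E.$$
Hence Proposition~\ref{modules} remains true with $A_f$-$A_g$-bimodules in
place of $A$-modules.

\subsection{The diagonal}\label{diagonalsection}

For the moment let $m=n$ and $g=f(y)$. Write
$f(y)-f(x)=\sum(y_i-x_i)F_i(x,y)$, so that $F_i(x,x)=\partial_if$. Then
$$\Delta=\{\lambda-1,\,y_1-x_1,\dots,y_n-x_n;\ uf(y),\,uF_1,\dots,uF_n\}$$
is a matrix factorisation of $W$.

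\begin{Lemma}\label{diagonal}
\begin{enumerate}
\item[(a)] $\Phi\Delta$ is quasi-isomorphic to $A_f$ as a bimodule.
\item[(b)] The map $P\to H^0(\End\Delta)$ is surjective with kernel $\ft(f)$.
\item[(c)] $h(\Kos(x)\otimes\End\Delta)=2^{n+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sequence $(\lambda-1,y-x)$ is regular on $\cO$, with quotient
$P[u^{\pm1}]$. By Lemma~\ref{koszul}, for every matrix factorisation $X$ of $W$
the map
$$\Hom(X,\Delta)\lra\Hom(X,P[u^{\pm1}])$$
is a quasi-isomorphism. For $X=E$ the target is the dual of
$E_f^\vee\otimes_{P[u^{\pm1}]}E_f$, which is the bimodule $A_f$. This proves
(a).

For $X=\Delta$ and $u=1$ the target is the Koszul complex over $P$ on the
$n+1$ elements $f,\partial_1f,\dots,\partial_nf$, graded modulo $2$. The
identity of $\Delta$ goes to the generator in homological degree $0$. The
ideal $\ft(f)$ is $\fm$-primary and hence has grade $n$. So the Koszul homology
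vanishes in homological degrees greater than $1$, and its even part is $T(f)$.
This proves (b).

Finally, tensoring this complex with $\Kos(x)$ gives, up to quasi-isomorphism,
its reduction modulo $(x)$. The reduction has dimension $2^{n+1}$ and zero
differential, since $f\in\fm^2$. This proves (c).
\end{proof}

Note that we have not assumed that $\partial_1f,\dots,\partial_nf$ is a regular
sequence, which may fail in positive characteristic.

\subsection{The kernel and its rank}

\begin{Proposition}\label{kernel}
Suppose that $\MF(f)$ and $\MF(g)$ are equivalent. Then there are
$\lambda_0\in K^\times$ and a $\Z/2$-graded matrix factorisation $(X,d)$ of
$\lambda g-f$ over
$$O=K[[x_1,\dots,x_n,y_1,\dots,y_m,\lambda-\lambda_0]]$$
with the following properties.
\begin{enumerate}
\item[(a)] The maps $P\to H^0(\End X)$ and $Q\to H^0(\End X)$ are surjective,
with kernels $\ft(f)$ and $\ft(g)$.
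\item[(b)] The entries of $d$ lie in $\fm$, and $(\rank X)^2\le2^{n+m+2}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The invertible bimodule $M$ is perfect over $A_g$. So its cohomology is
finitely generated over $K[v^{\pm1}]$, and a fortiori over $S$. By
Proposition~\ref{modules} we have $M\cong\Phi Y$ for a matrix factorisation $Y$
of $W$ over $\cO$.

The functor $-\otimes^{\bf L}_{A_f}M$ is an equivalence from the derived
category of $A_f$-$A_f$-bimodules to that of $A_f$-$A_g$-bimodules. The ring
$P$ consists of central cycles of $A_f$, and the functor commutes with their
action from the left. It sends $A_f$ to $M$, and it sends $\Kos(x)\otimes A_f$
to $\Kos(x)\otimes M$. Moreover $\Phi$ is $\cO$-linear and commutes with
$\Kos(x)\otimes-$. Therefore Proposition~\ref{modules}\,(a) and
Lemma~\ref{diagonal} give an isomorphism of $P$-algebras
$H^0(\End Y)\cong T(f)$, and
\begin{equation}\label{count}
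h(\Kos(x)\otimes\End Y)=h(\Hom(Y,\Kos(x)\otimes Y))=2^{n+1}.
\end{equation}
The functor $M\otimes^{\bf L}_{A_g}-$ gives in the same way an isomorphism of
$Q$-algebras $H^0(\End Y)\cong T(g)$.

Now set $u=1$. The algebra $H^0(\End Y)$ is finite dimensional and local, with
residue field $K$. Let $\lambda_0\in K^\times$ be the residue class of
$\lambda$. Completing $K[\lambda^{\pm1}][[x,y]]$ at $(x,y,\lambda-\lambda_0)$
is a flat base change, and it does not alter $H^0(\End Y)$. Over the local ring
$O$ we remove the contractible direct summands of the completion of $Y$. What
remains is a matrix factorisation $X$ with entries in $\fm$ which satisfies
(a).

The sequence $(x,y,\lambda-\lambda_0)$ is regular, so
$\Kos(x,y,\lambda-\lambda_0)\otimes\End Y$ is quasi-isomorphic to
$\End_K(X/\fm X)$ with zero differential. It arises from
$\Kos(x)\otimes\End Y$ by forming $m+1$ times the cone of an endomorphism, and
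each cone at most doubles $h$. By (\ref{count}) we get
$(\rank X)^2\le2^{m+1}\cdot2^{n+1}$.
\end{proof}

\section{The squaring map and the main result}\label{mainsection}

We fix $(X,d)$ as in Proposition~\ref{kernel} and call it the {\em kernel} of
the equivalence. From now on $W=\lambda g-f$ and $\cE=\End_O(X)$. Brackets
denote graded commutators. By Proposition~\ref{kernel}\,(a) the map
$O\to H^0(\cE)$ is surjective. Its kernel $I$ consists of the scalars lying in
$[d,\cE]$, and
\begin{equation}\label{tyurina}
T(f)\;\cong\;O/I\;\cong\;T(g).
\end{equation}
In particular $X\ne0$.

It is convenient to choose coordinates according to the splitting lemma:
\begin{equation}\label{split}
f=f_0(x_1,\dots,x_e)+q(x_{e+1},\dots,x_n),
\end{equation}
where $q$ is a quadratic form with non-degenerate polar form and
$\ft(f_0)\subseteq\fm^2$. This is possible over any field. Indeed, first split
off the radical of the polar form of the quadratic part of $f$. The partial
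derivatives of the remaining form $q$ span the linear forms in
$x_{e+1},\dots,x_n$. So the terms of degree at least $3$ which involve these
variables can be removed degree by degree, by substitutions in these variables.

Now $\ft(f)$ is generated by $\ft(f_0)$ and $x_{e+1},\dots,x_n$, and $e$ is the
embedding dimension of $T(f)=T(f_0)$. By (\ref{tyurina}) the corresponding
decomposition of $g$ involves the same number $e$:
$$g=g_0(y_1,\dots,y_e)+q'(y_{e+1},\dots,y_m).$$
Let $Q_0=K[[y_1,\dots,y_e]]$. The map $Q_0\to O/I$ is surjective with kernel
$\ft(g_0)$. So there are $a,\psi_1,\dots,\psi_e\in Q_0$ such that the elements
\begin{equation}\label{graph}
h_0=\lambda-a,\qquad h_i=x_i-\psi_i\quad(1\le i\le e)
\end{equation}
lie in $I$. Here $a$ is a unit. Moreover $\psi_1,\dots,\psi_e$ generate the
maximal ideal of $Q_0$, since they do so modulo $\ft(g_0)\subseteq\fm^2$.

\subsection{Squares modulo commutators}

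The following case shows what to expect.
\medskip

\noindent
{\bf An example: the identity in one variable.}
For $n=m=1$ and $g=f(y)$ the factorisation $\Delta$ of
Section~\ref{diagonalsection} has rank $4$, and
$$d=(\lambda-1)\iota_0+(y-x)\iota_1+f(y)\theta_0+F_1\theta_1.$$
The commutators of $d$ with $\theta_0,\theta_1,\iota_0,\iota_1$ are the scalars
$\lambda-1$, $y-x$, $f(y)$, $F_1$. The square of
$\alpha_0\theta_0+\alpha_1\theta_1+\beta_0\iota_0+\beta_1\iota_1$ is
$\alpha_0\beta_0+\alpha_1\beta_1$, a non-degenerate quadratic form, and its
Clifford algebra is the whole algebra of $4\times4$ matrices. We shall find the
same pattern in every kernel, although we have no formula for $d$.

\begin{Definition}
An odd element $\theta\in\cE$ is a {\em homotopy} if $[d,\theta]$ is a scalar
$h\in O$. We then call it a homotopy for $h$.
\end{Definition}

The homotopies form an $O$-module, and a scalar $h$ has a homotopy if and only
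if $h\in I$. We write $\ol\theta$ for the image of $\theta$ in
$\ol\cE=\cE/\fm\cE=\End_K(X/\fm X)$, and $h(0)$ for the image of $h$ in
$O/\fm=K$. We fix a homogeneous basis of $X$, so that elements of $\cE$ can be
differentiated entry by entry.

\begin{Lemma}\label{squares}
Let $\theta$ be a homotopy for $h$.
\begin{enumerate}
\item[(a)] We have $\theta^2\in O+[d,\cE]$. Consequently $\ol\theta^{\,2}$ is a
scalar $\kappa(\theta)\in K$. The map $\kappa$ is a quadratic form on the space
of homotopies, with polar form $b(\theta,\theta')=[\ol\theta,\ol{\theta'}]$.
\item[(b)] Let $w$ be one of the variables $x_i,y_j,\lambda$. Then
$\partial_wd$ is a homotopy for $\partial_wW$, and
$$b(\partial_wd,\theta)=(\partial_wh)(0).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $[d,\theta^2]=h\theta-\theta h=0$. So $\theta^2$ is an even cycle,
and every even cycle is a scalar modulo $[d,\cE]$ since $O\to H^0(\cE)$ is
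surjective. As $d$ has entries in $\fm$, we have $[d,\cE]\subseteq\fm\cE$.
The remaining assertions follow.

(b) Differentiating $d^2=W$ gives $[d,\partial_wd]=\partial_wW$.
Differentiating $[d,\theta]=h$ gives
$[\partial_wd,\theta]+[d,\partial_w\theta]=\partial_wh$, and the second summand
vanishes modulo $\fm$.
\end{proof}

That derivatives of $d$ are homotopies, and that homotopies satisfy Clifford
relations up to homotopy, is familiar from the calculus of matrix
factorisations; see \cite{DM,Mu}. The point here is that on the kernel of an
equivalence they generate all endomorphisms. The following result contains
Theorem~\ref{kernelintro}.

\begin{Theorem}\label{clifford}
The $O$-algebra $\cE$ is generated by homotopies. Moreover $n+m$ is even,
$\rank X=2^{(n+m+2)/2}$, all entries of $d$ lie in $I$, and $W\in I^2$.
\end{Theorem}

\begin{proof}
{\bf First step: a non-degenerate family of homotopies.}
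Write $x_0=\lambda$. We consider three groups of homotopies:
\begin{itemize}
\item[(i)] $\partial_{x_i}d$ for $0\le i\le e$;
\item[(ii)] $\partial_{x_i}d$ for $e<i\le n$, and $\partial_{y_j}d$ for
$e<j\le m$;
\item[(iii)] a homotopy $\eta_i$ for the element $h_i$ of (\ref{graph}), for
$0\le i\le e$.
\end{itemize}
Their total number is
$$N=(e+1)+(n-e)+(m-e)+(e+1)=n+m+2.$$
By Lemma~\ref{squares}\,(b) we have
$b(\partial_wd,\partial_{w'}d)=(\partial_w\partial_{w'}W)(0)$. For
$0\le i\le e$ the series $\partial_{x_i}W$ lies in $\fm^2$, as it equals $g$ or
$-\partial_if_0$. So the first group is orthogonal to itself and to the second
group. The Gram matrix $G$ of the second group is that of the polar form of
$-q+\lambda_0q'$, and is therefore invertible. Finally, $a$ and the $\psi_j$
involve only the variables $y$, so that
$$b(\partial_{x_i}d,\eta_j)=(\partial_{x_i}h_j)(0)=\delta_{ij}
\qquad(0\le i,j\le e).$$
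The Gram matrix of all $N$ homotopies thus has the block form
$$\begin{pmatrix}0&0&1\\0&G&*\\1&*&*\end{pmatrix},$$
and it is invertible. Hence they span a $K$-vector space $V$ of dimension $N$
on which $b$ is non-degenerate.
\medskip

\noindent
{\bf Second step: the Clifford algebra.}
Since $\ol\theta^{\,2}=\kappa(\theta)$ for $\theta\in V$, the map
$\theta\mapsto\ol\theta$ extends to a homomorphism of $\Z/2$-graded algebras
$$\operatorname{Cl}(V,\kappa)\lra\ol\cE.$$
Over any field, the Clifford algebra of a quadratic form with non-degenerate
polar form has no graded ideals other than $0$ and itself; see
\cite[Chapter IV]{Knus}. As $X\neq0$, the homomorphism is injective. Together
with Proposition~\ref{kernel}\,(b) this gives
$$2^N\le\dim_K\ol\cE=(\rank X)^2\le2^N.$$
So the homomorphism is bijective, $N$ is even, and $\rank X=2^{N/2}$. By
Nakayama's lemma $V$ generates $\cE$ as an $O$-algebra.
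\medskip

\noindent
{\bf Third step: the entries of $d$.}
The map $[d,-]$ is an $O$-linear graded derivation of $\cE$, and it maps $V$
into $I$. By the second step it maps all of $\cE$ into $I\cE$. Let
$\pi\in\cE$ be the projection onto the even part of $X$. The matrix
$[d,\pi]=d\pi-\pi d$ has the same entries as $d$, up to sign. Hence the
entries of $d$ lie in $I$, and $W=d^2$ lies in $I^2$.
\end{proof}

\subsection{Reconstruction of the singularity}

It remains to pass from a congruence to a change of coordinates. We use a
variant of Tougeron's lemma \cite{To}. Some care is needed in characteristic
$2$, where a series can have a non-zero quadratic part although all its
derivatives lie in $\fm^2$.

\begin{Lemma}\label{newton}
Let $F\in\fm^2\subset K[[y_1,\dots,y_e]]$, and suppose that the ideal
$J=(\partial_1F,\dots,\partial_eF)$ lies in $\fm^2$. Suppose also that
$F\in\fm^3$ or that $K$ is algebraically closed. Then for every $c\in J^2$
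there is an automorphism of $K[[y_1,\dots,y_e]]$ which maps $F$ to $F+c$.
\end{Lemma}

\begin{proof}
Put $p_i=\partial_iF$ and write $c=\sum_{i\le j}c_{ij}p_ip_j$. We look for a
family of power series $\beta=(\beta_{ij})_{i\le j}$ such that
$F(y+\delta)=F+c$, where $\delta_i=\sum_{j\ge i}\beta_{ij}p_j$. Since
$\delta_i\in\fm^2$, the substitution $y\mapsto y+\delta$ is an automorphism.

There is an expansion
$$F(y+\delta)=F+\sum_ip_i\delta_i+\sum_{i\le l}G_{il}(y,\delta)\,
\delta_i\delta_l,$$
in which the constant terms of the power series $G_{il}$ are the coefficients
of the quadratic part $F^{(2)}$ of $F$. Using indeterminates $T_1,\dots,T_e$,
define $\Theta_{ij}(\beta)$ by
$$\sum_{i\le l}G_{il}(y,\delta)\Bigl(\sum_{j\ge i}\beta_{ij}T_j\Bigr)
\Bigl(\sum_{j\ge l}\beta_{lj}T_j\Bigr)=\sum_{i\le j}\Theta_{ij}(\beta)\,T_iT_j.$$
It suffices to solve the equations
\begin{equation}\label{fixed}
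\beta_{ij}=c_{ij}-\Theta_{ij}(\beta)\qquad(i\le j).
\end{equation}

Since $J\subseteq\fm^2$, we have $F^{(2)}=\sum\alpha_iy_i^2$, and all
$\alpha_i$ vanish unless $K$ is algebraically closed of characteristic $2$.
The constant terms of the $G_{il}$ thus contribute
$\sum_{i\le j}\alpha_i\beta_{ij}^2$ to $\Theta_{jj}$, and nothing to
$\Theta_{ij}$ for $i<j$. So (\ref{fixed}) can be solved modulo $\fm$: take
$\beta_{ij}=c_{ij}$ for $i<j$, and then solve one equation of degree $1$ or $2$
for each $\beta_{jj}$.

Next, suppose that $\beta\equiv\beta'$ modulo $\fm^s$, where $s\ge1$. Then
$\Theta(\beta)\equiv\Theta(\beta')$ modulo $\fm^{s+1}$. For the contribution of
the constant terms this holds because
$\alpha_i\beta_{ij}^2-\alpha_i\beta_{ij}'^{\,2}
=\alpha_i(\beta_{ij}-\beta'_{ij})^2$. For the rest it holds because
$G_{il}(y,\delta)-G_{il}(0,0)\in\fm$ and $\delta\equiv\delta'$ modulo
$\fm^{s+2}$. Hence, starting from a solution modulo $\fm$, the iteration of
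the right hand side of (\ref{fixed}) converges to a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainintro}]
Isomorphic rings have equivalent dg singularity categories. Moreover,
tensoring with the factorisation $(z_1,z_2)$ is a quasi-equivalence from
$\MF(g)$ to $\MF(g+z_1z_2)$. This is Kn\"orrer's periodicity theorem
\cite{Kn}, which holds in all characteristics by Solberg \cite{So}. So the
stated conditions are sufficient.

Conversely, suppose that $\MF(f)$ and $\MF(g)$ are equivalent, and keep the
notation of this section. Let $\rho\colon O\to Q_0$ be the homomorphism of
$Q_0$-algebras given by
$$\lambda\mapsto a,\qquad x_i\mapsto\psi_i\ \ (i\le e),\qquad
x_i\mapsto0\ \ (i>e),\qquad y_j\mapsto0\ \ (j>e).$$
Its kernel is generated by the $h_i$ and by the variables sent to $0$, and all
of these lie in $I$. Hence $\rho(I)=I\cap Q_0=\ft(g_0)$. By
Theorem~\ref{clifford},
$$a\,g_0-f_0(\psi_1,\dots,\psi_e)=\rho(W)\in\ft(g_0)^2.$$
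Let $J$ be the ideal generated by the partial derivatives of $g_0$. Then
$\ft(g_0)^2\subseteq\fm g_0+J^2$. So
$$f_0(\psi_1,\dots,\psi_e)=a'(g_0+c)$$
for a unit $a'$ and some $c\in J^2$. Lemma~\ref{newton} applies to $F=g_0$
under the hypotheses of (a) as well as under those of (b). We conclude that
there is an isomorphism $K[[x_1,\dots,x_e]]\to Q_0$ which maps $f_0$ to
$a''g_0$ for a unit $a''$.

In case (b) we have $q=q'=0$ and $e=n=m$, and the proof is complete.

In case (a) we have shown that $P/(f)$ is isomorphic to the hypersurface
defined by $g_0+a''^{-1}q$. The factor $a''^{-1}$ can be absorbed in the
variables of $q$. If the characteristic is not $2$, we use a square root of
$a''$. In characteristic $2$ the form $q$ is a sum of hyperbolic planes, and we
rescale one variable in each of them. By Theorem~\ref{clifford} the number
$n-m=2r$ is even. Over an algebraically closed field a quadratic form with
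non-degenerate polar form is determined by its rank. So $q$ is equivalent to
$q'+z_1z_2+\dots+z_{2r-1}z_{2r}$, and (a) follows.
\end{proof}

\subsection{Consequences for contraction algebras}

An object $U$ of the homotopy category of $\MF(f)$ is {\em cluster tilting} if
each of the conditions $\Hom(U,Y[1])=0$ and $\Hom(Y,U[1])=0$ characterises the
direct summands $Y$ of finite direct sums of copies of $U$. It is {\em basic}
if its indecomposable summands are pairwise non-isomorphic. The contraction
algebras attached by Donovan and Wemyss to crepant resolutions of complex
isolated compound Du Val singularities are endomorphism algebras of such
objects. The argument for the next result is the one given by Keller over
${\mathbb C}$ in the appendix to \cite{JM}, with Theorem~\ref{mainintro} in
place of the theorem of Hua and Keller.

\begin{Corollary}\label{contraction}
Let $K$ be an algebraically closed field of any characteristic, and let
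$f,g\in P$ define isolated singularities. Let $U_f$ and $U_g$ be basic cluster
tilting objects of the homotopy categories of $\MF(f)$ and $\MF(g)$. If their
endomorphism algebras are isomorphic, then $P/(f)\cong P/(g)$.
\end{Corollary}

\begin{proof}
We use the following part of \cite[Theorem A]{JM}. Let $B$ be a dg algebra over
a perfect field such that $H^0(B)$ is basic and finite dimensional, and such
that $B$ is a cluster tilting object of its perfect derived category with
$B\cong B[2]$. Then $B$ is determined up to quasi-isomorphism by the algebra
$H^0(B)$ together with the bimodule $H^{-2}(B)$.

A cluster tilting object is a generator, and the homotopy category of $\MF(f)$
is idempotent complete since $P$ is complete. So this category is the perfect
derived category of the dg algebra $B_f=\End(U_f)$, and $B_f$ satisfies the
above hypotheses. Multiplication by the central unit $u$ identifies the
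bimodules $H^{-2}(B_f)$ and $H^0(B_f)$. The same holds for $g$. Hence $B_f$ and
$B_g$ are quasi-isomorphic, and Theorem~\ref{mainintro}\,(a) applies.
\end{proof}

\begin{Remark}\label{finalremarks}
(1) It is asserted in \cite[Proposition 4.3]{TU} that in characteristics $2$,
$3$ and $5$ there are rational double points with quasi-equivalent dg
singularity categories and non-isomorphic Tyurina algebras. This is
incompatible with (\ref{tyurina}). The argument given there compares the
dimensions of the stable Auslander algebra and the mesh algebra, and it relies
on the statement in \cite[Remark 2.8]{TU} that the latter surjects onto the
former. Such a surjection need not exist, because for a fixed choice of
irreducible maps the mesh relations hold only up to terms of higher order. The
algebras studied in \cite{HZ} show this: they all have the same dimension, and
only one of them is the mesh algebra.

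(2) The hypothesis that the singularities are isolated is used in
Lemma~\ref{diagonal}\,(b). Without it the square of a homotopy need not be a
scalar modulo commutators. We make no claim about non-isolated singularities,
nor about triangle equivalences which do not come from dg equivalences.
\end{Remark}

\begin{Example}
\begin{enumerate}
\item[(1)] {\bf Positive characteristic.} Let $K$ be algebraically closed of
characteristic $p$, let $f=x_1^{p+1}+x_2^{p+1}$ and let $g=f+x_1^p$. By
Proposition~\ref{modules}\,(a) and Lemma~\ref{diagonal}, both singularity
categories have degree $0$ Hochschild cohomology $K[x_1,x_2]/(x_1^p,x_2^p)$.
They are not equivalent, by Theorem~\ref{mainintro}\,(a). The difference
$g-f=x_1^p$ lies in the common Tyurina ideal, but not in its square.
\item[(2)] {\bf The real numbers.} Over ${\mathbb R}$ the series $x_1^4+x_2^4$
and $x_1^4-x_2^4$ have the same Tyurina algebra, and they define isomorphic
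singularities after extension of scalars to ${\mathbb C}$. The first has two
irreducible factors and the second has three. By
Theorem~\ref{mainintro}\,(b) their singularity categories are not equivalent.
\end{enumerate}
\end{Example}

\end{document}
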